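\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{mainA}{Main Theorem A}
\newtheorem*{mainB}{Main Theorem B}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\def\C{\mathbb{C}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\cS{\mathcal{S}}
\def\cU{\mathcal{U}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cT{\mathcal{T}}
\def\im{\mathrm{Im}\,}
\def\tr{\mathrm{Tr}\,}
\def\bx{\mathbin{\square}}

\begin{document}

\title[Wigner's theorem for the gap metric]{Wigner's theorem for the gap metric: arbitrary $C^*$-algebras and different ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wigner's theorem describes the isometries of the space of rank-one projections with respect to the operator norm, or gap, metric. We extend it in two directions.
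First, we determine all surjective isometries between Grassmann spaces of arbitrary $C^*$-algebras, and even between connected open subsets of them. Such a description was known for von Neumann algebras and for the Calkin algebra. It follows that a simple $C^*$-algebra is determined, up to isomorphism or anti-isomorphism, by the metric on any neighbourhood of a non-trivial projection in its Grassmann space.
Second, we drop surjectivity and let the rank change. If $2\leq n\leq m$ and $\dim H>n+m$, then every isometry from the rank-$n$ projections on $H$ into the rank-$m$ projections on any Hilbert space is the direct sum of a Wigner symmetry and a nonexpansive map. This fails for $n=1$ and for $\dim H=n+m$.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

In this paper Hilbert spaces and $C^*$-algebras are complex, and projections are self-adjoint. We write $P_n(H)$ for the \emph{Grassmann space} of rank-$n$ projections on a Hilbert space $H$. Distances are measured in the \emph{gap metric} $\|P-Q\|$ given by the operator norm. An \emph{isometry} is a map, not necessarily surjective, that preserves distances, and a map is \emph{nonexpansive} if it does not increase them. For rank-one projections we have $\|P-Q\|^2=1-\tr PQ$, so Wigner's theorem on the symmetries of a quantum system can be phrased as follows.

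\begin{theorem}[E.P. Wigner, see \cite{Wigner} or \cite{GeherElem}]\label{W}
For every isometry $\varphi\colon P_1(H)\to P_1(H)$ there is a linear or conjugate-linear isometry $V\colon H\to H$ such that $\varphi(P)=VPV^*$ for all $P$.
\end{theorem}

In higher rank the transition probability $\tr PQ$ and the gap no longer determine each other. Moln\'ar \cite{Molnar1,Molnar2} described the maps of $P_n(H)$ that preserve all principal angles, and Geh\'er \cite{Geher} reached the same conclusion from the preservation of $\tr PQ$ alone. Both proofs start by extending the map linearly. No such extension is available at the outset for the gap metric, which sees only the largest principal angle. Its isometries have been studied along two lines.

The first line concerns surjective isometries. Those of $P_n(H)$ were found by Botelho, Jamison and Moln\'ar \cite{BJM} for $\dim H\geq 4n$, and by Geh\'er and \v Semrl \cite{GS1} in general. Projections of infinite rank and corank on a separable space were treated in \cite{GS2}. Each of these sets is a connected component of the set of all projections. Accordingly, by a \emph{Grassmann space in a $C^*$-algebra} $A$ we mean a connected component of the set of projections of $A$ which has more than one point.

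\begin{theorem}[M. Mori, \cite{Mori}]\label{M}
Let $\cP$ and $\cQ$ be Grassmann spaces in von Neumann algebras $\cM$ and $\cN$, and assume that their elements, and the complements of their elements, have central support $1$. For every surjective isometry $\varphi\colon\cP\to\cQ$ there are a Jordan $*$-isomorphism $J\colon\cM\to\cN$ and a central projection $z\in\cM$ such that $\varphi(p)=J(zp+(1-z)(1-p))$ for all $p\in\cP$.
\end{theorem}

Mori's proof uses the comparison theory of projections and Dye's theorem, tools that belong to von Neumann algebras. Recently Ren, Qian and Wu \cite{RQW} obtained the analogous result for the Calkin algebra. They showed that the surjective isometries of the set of projections of any unital $C^*$-algebra are smooth and preserve the canonical connection. To finish the proof they used two special features of the Calkin algebra: it is prime, and the tangent spaces of its Grassmann space are copies of the algebra itself.

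The second line concerns non-surjective isometries. Their description was raised as an open problem in \cite{Geher}, and it was recently obtained as part of a result on all Schatten norms.

\begin{theorem}[L. Plevnik and J. Rani, \cite{PR}]\label{PR}
If $\dim H=\infty$, then every isometry $\varphi\colon P_n(H)\to P_n(H)$ has the form $\varphi(P)=VPV^*$ with a linear or conjugate-linear isometry $V\colon H\to H$.
\end{theorem}

Our purpose is to remove the restriction on the algebra from the first line of results, and the equality of the ranks from the second.

For a Grassmann space $\cP$ in a $C^*$-algebra $A$, let $A_\cP$ be the closed ideal generated by the differences $p-p'$ $(p,p'\in\cP)$. For instance, $A_\cP=A$ if $A$ is simple, and $A_\cP$ is the algebra of compact operators if $\cP=P_n(H)$. Each $p\in\cP$ acts as a multiplier of $A_\cP$. In this way we regard $\cP$ as a subset of the von Neumann algebra $A_\cP^{**}$, which does not change distances.

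\begin{mainA}
Let $\cP$ and $\cQ$ be Grassmann spaces in arbitrary $C^*$-algebras $A$ and $B$. Let $\varphi$ be an isometry from a non-empty connected open subset $\cU$ of $\cP$ onto an open subset of $\cQ$. Then there are a Jordan $*$-isomorphism $J\colon A_\cP^{**}\to B_\cQ^{**}$ and a central projection $z\in A_\cP^{**}$ such that
\begin{equation}\label{formA}
\varphi(p)=J\big(zp+(1-z)(1-p)\big)\qquad(p\in\cU),
\end{equation}
and the same formula defines an isometry of $\cP$ onto $\cQ$.

If $A_\cP$ has no two-dimensional irreducible representation, then $z$ is a multiplier of $A_\cP$ and $J(A_\cP)=B_\cQ$.
\end{mainA}

The biduals cannot be avoided in general. Example \ref{exA} exhibits isometric Grassmann spaces for which $A_\cP=A$ and $B_\cQ=B$ are not Jordan isomorphic. For simple algebras the statement takes the classical form.

\begin{cor}\label{simple}
If $A$ and $B$ are simple, then there is a $*$-isomorphism or $*$-anti-isomorphism $J\colon A\to B$ such that either $\varphi(p)=J(p)$ for all $p\in\cU$, or the algebras are unital and $\varphi(p)=1-J(p)$ for all $p\in\cU$.
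\end{cor}

Thus the metric on an arbitrarily small neighbourhood of one non-trivial projection determines a simple $C^*$-algebra up to passing to the opposite algebra. The compact operators and the Calkin algebra give the complex case of \cite{BJM,GS1} and the theorem of \cite{RQW}. The corollary applies equally to UHF algebras, irrational rotation algebras and Cuntz algebras.

When the rank may increase, non-linear isometries appear, because the direct sum of an isometry and any nonexpansive map is again an isometry. Our second result says that there is no other source of them. As in \cite{Geher}, we call $P,Q\in P_n(H)$ \emph{orthogonal adjacent} if they commute and $P-Q$ has rank two.

\begin{mainB}
Let $2\leq n\leq m$ be integers, and let $H$ and $K$ be Hilbert spaces with $\dim H>n+m$. For a map $\varphi\colon P_n(H)\to P_m(K)$ the following are equivalent:
\begin{itemize}
\item[(i)] $\varphi$ is an isometry;
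\item[(ii)] $\varphi$ is nonexpansive, and $\|\varphi(P)-\varphi(Q)\|=1$ whenever $P$ and $Q$ are orthogonal adjacent;
\item[(iii)] there are a linear or conjugate-linear isometry $V\colon H\to K$ and a nonexpansive map $\psi\colon P_n(H)\to P_{m-n}((\im V)^\perp)$ such that
\begin{equation}\label{formB}
\varphi(P)=VPV^*+\psi(P)\qquad(P\in P_n(H)).
\end{equation}
\end{itemize}
\end{mainB}

If $\dim H=\infty$, then $m$ may be arbitrarily large. For $m=n$ we have $\psi=0$, and we obtain Theorem \ref{PR} for $n\geq2$. The bound on $\dim H$ is sharp. Moreover, (i) does not imply (iii) for $n=1$, even if $\dim H=\infty$, so this rigidity is a feature of higher rank. The examples are given in Section \ref{sharp}. We do not classify the isometries in those remaining cases.

Nonexpansive maps of $P_1(H)$ were studied by Mori and \v Semrl \cite{MS}. Condition (ii) yields a topological criterion in higher rank.

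\begin{cor}\label{top}
Let $n,m,H,K$ be as in Main Theorem B. If a nonexpansive map $\varphi\colon P_n(H)\to P_m(K)$ induces a non-zero homomorphism of the second homotopy groups, then it is an isometry of the form \eqref{formB}.
\end{cor}

The two main theorems are proved in the next two sections. None of Theorems \ref{W}--\ref{PR} is used.

\section{Proof of Main Theorem A}

Adjoining units changes neither the Grassmann spaces nor the associated ideals, so we assume that $A$ and $B$ are unital. It is convenient to work with the symmetries $2p-1$. We put $\cS=2\cP-1$ and $\cS'=2\cQ-1$, and we view $\varphi$ as an isometry from $\cU\subseteq\cS$ onto an open subset of $\cS'$.

We recall some elementary geometry (cf.~\cite{PoR}). For $u\in\cS$ let
$$
T_u=\{h\in A\colon h=h^*,\ uh=-hu\},\qquad \exp_u h=ue^{uh}=u\cos h+\sin h\quad(h\in T_u).
$$
The map $\exp_u$ is a homeomorphism of $\{h\in T_u\colon\|h\|<\pi\}$ onto $\{v\in\cS\colon\|v-u\|<2\}$. Its inverse is $v\mapsto u\log(uv)$, with the principal logarithm, and
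\begin{equation}\label{dist}
\|\exp_u h-u\|=2\sin(\|h\|/2)\qquad(\|h\|<\pi).
\end{equation}
The \emph{reflection} $R_u(v)=uvu$ is an isometry of $\cS$ onto itself, and
\begin{equation}\label{refl}
R_{\exp_u a}(\exp_u b)=ue^{ua}e^{-ub}e^{ua}\qquad(a,b\in T_u).
\end{equation}
If $\|v-w\|<2$, the \emph{midpoint} of $v$ and $w$ is $v(vw)^{1/2}=\exp_v(\frac12\exp_v^{-1}w)$. By \eqref{refl}, the reflection in the midpoint interchanges $v$ and $w$.

\subsection{Linearisation}

The first lemma is a local version of results in \cite[Section 2]{RQW}. Its first step is V\"ais\"al\"a's proof of the Mazur--Ulam theorem \cite{Vaisala}, in the non-commutative form developed in \cite{HHMM,BJM}.

\begin{lem}\label{lin}
Let $u\in\cU$ and $u'=\varphi(u)$. There is a surjective real-linear isometry $L\colon T_u\to T_{u'}$ such that $\varphi(\exp_uh)=\exp_{u'}(Lh)$ for all small $h$, and
\begin{equation}\label{Lie}
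L[[a,b],c]=[[La,Lb],Lc]\qquad(a,b,c\in T_u).
\end{equation}
\end{lem}

\begin{proof}
Choose $0<r<1$ such that $\varphi$ maps the open $r$-ball of $\cS$ about $u$ onto the open $r$-ball of $\cS'$ about $u'$. Let $v,w$ be at distance less than $r/10$ from $u$, let $\mu$ be their midpoint, and put
$$
C=\{s\in\cS\colon \|s-v\|\leq\|v-w\|,\ \|s-w\|\leq\|v-w\|\}.
$$
Define $\mu'$ and $C'$ in the same way from $\varphi(v)$ and $\varphi(w)$. Then $\varphi(C)=C'$, $\mu\in C$, $R_\mu(C)=C$, and the diameter of $C$ is at most $2/5$. For $s=\exp_\mu h\in C$ with $\|h\|<\pi$, formula \eqref{dist} gives
\begin{equation}\label{expand}
\|R_\mu(s)-s\|=2\sin\|h\|=2\cos(\|h\|/2)\,\|s-\mu\|\geq\tfrac32\|s-\mu\|.
\end{equation}
The same estimate holds in $C'$.

Let $\lambda$ be the supremum of $\|g(\mu)-\mu\|$ over all surjective isometries $g\colon C\to C$. If $g$ is such an isometry, then so is $g^{-1}R_\mu g$, hence
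$$
\lambda\geq\|R_\mu(g(\mu))-g(\mu)\|\geq\tfrac32\|g(\mu)-\mu\|.
$$
It follows that $\lambda=0$. Taking $g=\varphi^{-1}R_{\mu'}\varphi$ we see that $R_{\mu'}$ fixes $\varphi(\mu)$, so $\varphi(\mu)=\mu'$ by \eqref{expand}. Thus $\varphi$ preserves midpoints near $u$. For $v,w$ near $u$ the midpoint of $w$ and $R_v(w)$ is $v$, and therefore
\begin{equation}\label{presrefl}
\varphi(R_v(w))=R_{\varphi(v)}(\varphi(w)).
\end{equation}

By \eqref{dist}, $F=\exp_{u'}^{-1}\circ\varphi\circ\exp_u$ is a norm preserving homeomorphism between small balls about the origins of $T_u$ and $T_{u'}$. For small $h$ and $\alpha,\beta\in[0,1]$, the midpoint of $\exp_u(\alpha h)$ and $\exp_u(\beta h)$ is $\exp_u(\frac{\alpha+\beta}2h)$. Hence $F(th)=tF(h)$ for dyadic $t\in[0,1]$, and by continuity for all $t\in[0,1]$. So $F$ extends to a positively homogeneous, norm preserving homeomorphism $L\colon T_u\to T_{u'}$.

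For small $a,b\in T_u$ the Baker--Campbell--Hausdorff formula gives
$$
\gamma_u(a,b):=u\log(e^{ua}e^{-ub}e^{ua})=2a-b-\tfrac16[a,[a,b]]-\tfrac16[b,[b,a]]+O\big((\|a\|+\|b\|)^4\big).
$$
By \eqref{refl} and \eqref{presrefl} we have $L\gamma_u(ta,tb)=\gamma_{u'}(tLa,tLb)$ for all $a,b\in T_u$ and small $t>0$. Dividing by $t$ and letting $t\to0$ we obtain $L(2a-b)=2La-Lb$, so $L$ is real-linear. Now we compare the terms of order $t^3$ for the pairs $(a,b)$ and $(a,-b)$. This shows that $L$ preserves $[a,[a,b]]$, and hence also its polarisation $\tau(a,c,b)=[a,[c,b]]+[c,[a,b]]$. By the Jacobi identity $\tau(a,c,b)-\tau(a,b,c)=3[a,[c,b]]$, and \eqref{Lie} follows.
\end{proof}

\subsection{The general case}

Fix $u=2p-1\in\cU$, write $u'=\varphi(u)=2q-1$, and put
$$
X=(1-p)Ap,\qquad Y=(1-q)Bq,\qquad \cM=A_\cP^{**},\qquad\cN=B_\cQ^{**}.
$$
The map $x\mapsto x+x^*$ is a real-linear isometry of $X$ onto $T_u$, and of $Y$ onto $T_{u'}$. Through it we also regard $L$ as a map of $X$ onto $Y$.

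The closed linear span of $X$, $X^*$, $X^*X$ and $XX^*$ is an ideal of $A$, and we claim that it equals $A_\cP$. In the quotient by this ideal $p$ is central, hence isolated among the projections, so the image of $\cP$ is a single point. Thus the ideal contains $A_\cP$. Conversely, every $h\in T_u$ is the limit of $(\exp_u(th)-u)/t\in A_\cP$ as $t\to0$, which proves the claim. Consequently $X$ generates $A_\cP$, even as a closed real $*$-algebra, and $X^{**}=(1-p)\cM p$ generates $\cM$. In particular, $p$ and $1-p$ have central support $1$ in $\cM$. The same remarks apply to $Y$.

We will use the following version of Kadison's isometry theorem for corners of von Neumann algebras.

\begin{theorem}[B. Solel, \cite{Solel}]\label{S}
Let $p$ and $q$ be projections in von Neumann algebras $\cM$ and $\cN$ such that $p$, $1-p$, $q$ and $1-q$ have central support $1$. Every surjective complex-linear isometry $(1-p)\cM p\to(1-q)\cN q$ extends to a bijection $\cM\to\cN$ which is the direct sum of a $*$-isomorphism and a $*$-anti-isomorphism.
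\end{theorem}

Our map $L$ is only real-linear. Dang \cite{Dang} split real-linear isometries into a linear and a conjugate-linear part under a rank assumption. Some assumption is needed: for $\cP=P_1(H)$ the space $X$ is a Hilbert space, and its norm does not determine its complex structure. We recover the complex structure from \eqref{Lie} instead.

\begin{lem}\label{ext}
There are a central projection $z\in\cM$ and a bijection $J\colon\cM\to\cN$, which is the direct sum of a $*$-isomorphism and a $*$-anti-isomorphism, such that with $\varepsilon=2z-1$ we have
\begin{equation}\label{Jeq}
J(\varepsilon u)=u'\quad\text{and}\quad J(\varepsilon h)=Lh\qquad(h\in T_u).
\end{equation}
\end{lem}

\begin{proof}
The second adjoint of $L$, which we also denote by $L$, is a weak$^*$ continuous real-linear isometry of $X^{**}$ onto $Y^{**}$. For $x,y\in X^{**}$ define complex-linear operators on $X^{**}$ by
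$$
(x\bx y)w=xy^*w+wy^*x,\qquad D(x,y)=x\bx y-y\bx x,
$$
and use the same notation on $Y^{**}$. Identity \eqref{Lie} says that $L(D(x,y)w)=D(Lx,Ly)Lw$ for $x,y,w\in X$. By separate weak$^*$ continuity this holds on $X^{**}$. Therefore the real-linear operator $j(w)=L^{-1}(iLw)$ commutes with every $D(x,y)$.

We show that $j$ is complex-linear. Let $w\in X^{**}$, and let $e\in X^{**}$ be the partial isometry in its polar decomposition. The operator $e\bx e$ is the sum of two commuting idempotents, and $D(ie,e)=2i\,(e\bx e)$. Hence the kernel of $D(ie,e)^2+16$ is $ee^*\cM e^*e$, and $D(ie,e)$ acts on it as multiplication by $4i$. This kernel contains $w$ and is invariant under $j$, so $j(iw)=ij(w)$.

Since $j^2=-1$, we have $X^{**}=X_+\oplus X_-$, where
$$
X_\pm=\ker(j\mp i)=\{w\in X^{**}\colon L(iw)=\pm iLw\}.
$$
Both subspaces are invariant under every operator $x\bx y=\frac12(D(x,y)-iD(ix,y))$. So for $x\in X_+$ and $w\in X_-$ we get
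$$
xx^*w+wx^*x=(x\bx x)w=(w\bx x)x\in X_-\cap X_+=\{0\}.
$$
Thus $w^*xx^*w=-(w^*w)(x^*x)$. The left-hand side is positive, while the spectrum of the right-hand side lies in $(-\infty,0]$. Hence $x^*w=0$. It follows that $wx^*x=0$, that is, $wx^*=0$.

Let $c$ be the supremum of the left and right support projections of the elements of $X_+$. Then $cx=x=xc$ for $x\in X_+$, and $cw=0=wc$ for $w\in X_-$. As $X^{**}$ generates $\cM$, the projection $c$ is central, and $X_+=cX^{**}$, $X_-=(1-c)X^{**}$. The same argument for $L^{-1}$ gives a central projection $c'\in\cN$ with $L(X_+)=c'Y^{**}$ and $L(X_-)=(1-c')Y^{**}$.

Now apply Theorem \ref{S} to the complex-linear isometry $L$ on $X_+$. Apply it also, with $1-q$ in place of $q$, to the complex-linear isometry $w\mapsto(Lw)^*$ on $X_-$. Together the extensions form a bijection $J_0\colon\cM\to\cN$ with $J_0(h)=Lh$ for $h\in T_u$. The algebra $\cM$ splits into four central summands, on each of which $J_0$ is a $*$-isomorphism or a $*$-anti-isomorphism carrying the corner $(1-p)\cM p$ onto the corresponding part of $(1-q)\cN q$ or of $q\cN(1-q)$. By the condition on central supports, $1-p$ and $p$ are the suprema of the left and of the right supports of the elements of $(1-p)\cM p$, and similarly in $\cN$. So on each summand $J_0$ sends $u$ to $u'$ or to $-u'$. In other words, $J_0(\varepsilon u)=u'$, where $\varepsilon=2z-1$ for some central projection $z$.

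Conjugation by the unitary $z+(1-z)u$ fixes $\varepsilon u$ and sends $\varepsilon h$ to $h$ for $h\in T_u$. We let $J$ be this conjugation followed by $J_0$.
\end{proof}

Let $\Theta$ be equal to $J$ on the summand where $J$ is multiplicative, and to $a\mapsto J(a^*)$ on the other summand. Then $\Theta\colon\cM\to\cN$ is an isometric real-linear $*$-isomorphism which agrees with $J$ on self-adjoint elements. Define
$$
\Phi_u(s)=\Theta(\varepsilon s)\qquad(s\in\cS).
$$
This is an isometry into $\cN$ which satisfies $\Phi_u(vwv)=\Phi_u(v)\Phi_u(w)\Phi_u(v)$. By \eqref{Jeq},
$$
\Phi_u(\exp_uh)=\Theta\big(\varepsilon u\,e^{(\varepsilon u)(\varepsilon h)}\big)=\exp_{u'}(Lh),
$$
so $\Phi_u=\varphi$ near $u$ by Lemma \ref{lin}.

To pass from a neighbourhood to the whole space we use the following observation. \emph{If $\mathcal R\subseteq\cS$ has an interior point and $R_v(w)\in\mathcal R$ for all $v,w\in\mathcal R$, then $\mathcal R=\cS$.} Indeed, suppose that $\mathcal R$ contains the open $\delta$-ball about $v$, where $0<\delta<2$, and let $w$ lie in this ball. The midpoint of $v$ and $w$ belongs to $\mathcal R$, and the reflection in it maps this ball onto the $\delta$-ball about $w$. So $\mathcal R$ contains the latter ball too, and the claim follows from the connectedness of $\cS$. The same observation is valid in $\cS'$.

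Applying it to $\Phi_u^{-1}(\cS')$ and then to $\Phi_u(\cS)$, we obtain $\Phi_u(\cS)=\cS'$. Applying it to the set on which $\Phi_u$ and $\Phi_v$ agree, we obtain $\Phi_v=\Phi_u$ for all $v$ close to $u$. Since $\cU$ is connected, $\Phi_u$ does not depend on $u$, and hence it extends $\varphi$. In terms of projections this is \eqref{formA}.

\subsection{The case without two-dimensional representations}

Assume now that $A_\cP$ has no two-dimensional irreducible representation. Consider the injective map
$$
\Lambda(x)=\Theta\big(zx-(1-z)x^*\big)\qquad(x\in X^{**}).
$$
By \eqref{Jeq} we have $q=\Theta(zp+(1-z)(1-p))$, and so for $x\in X$
$$
Lx=(1-q)\,\Theta(\varepsilon(x+x^*))\,q=\Lambda(x).
$$
Thus $\Lambda(X)=Y$. For $x,y,w\in X$ the element
$$
\Lambda(x)\Lambda(y)^*\Lambda(w)=\Lambda\big(zxy^*w+(1-z)wy^*x\big)
$$
belongs to $YY^*Y\subseteq Y$. Since $\Lambda$ is injective and $wy^*x\in X$, we conclude that
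$$
z(xy^*w-wy^*x)\in X.
$$
So the closed ideal $\{a\in A_\cP\colon za\in A_\cP\}$ contains all the elements $xy^*w-wy^*x$. If this ideal were proper, some irreducible representation of $A_\cP$ would vanish on it. The normal extension of that representation maps $X^{**}$ onto $B(H_1,H_2)$, where the non-zero spaces $H_1$ and $H_2$ are the ranges of the images of $p$ and $1-p$. The identity $xy^*w=wy^*x$ would then hold in $B(H_1,H_2)$. This forces $\dim H_1=\dim H_2=1$, contrary to our assumption. Hence $z$ is a multiplier of $A_\cP$.

It follows that $X=zX+(1-z)X$. Therefore $zX+(1-z)X^*$ generates $A_\cP$ as a closed real $*$-algebra. Its image under $\Theta$ is $Y$, which generates $B_\cQ$ in the same sense. So $\Theta(A_\cP)=B_\cQ$, and by passing to self-adjoint parts we get $J(A_\cP)=B_\cQ$. This completes the proof of Main Theorem A.

We will twice use Herstein's theorem \cite{Herstein}: a Jordan homomorphism onto a prime complex algebra is a homomorphism or an anti-homomorphism.

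\begin{proof}[Proof of Corollary \ref{simple}]
Here $A_\cP=A$ and $B_\cQ=B$. If $A$ has a two-dimensional irreducible representation, then $A=M_2(\C)$, and both algebras coincide with their biduals. So in every case $z$ is a central multiplier of $A$ and $J(A)=B$. By simplicity $z\in\{0,1\}$, and Herstein's theorem applies to $J|_A$. If $z=0$, then $1=\varphi(p)+J(p)\in B$, so the algebras are unital.
\end{proof}

\begin{example}\label{exA}
Let $\mathcal F$ be a type III factor with separable predual which is not anti-isomorphic to itself \cite{Connes}, and let $G$ be its $C^*$-tensor product with the compact operators on $\ell^2$. Then $G$ is simple and non-unital, and $M_2(G)\cong G$. Every non-zero unital corner of $G$ is isomorphic to $\mathcal F$, hence $G\not\cong G^{\mathrm{op}}$. Denoting unitisation by a tilde, put
$$
A=M_2\big((G\oplus G)^\sim\big),\qquad B=M_2\big((G\oplus G^{\mathrm{op}})^\sim\big).
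$$
We view the elements of $A$ as pairs $(a,b)\in M_2(\tilde G)\oplus M_2(\tilde G)$ whose scalar parts in $M_2(\C)$ agree, and similarly for $B$. The adjugate
$$
\operatorname{adj}\begin{pmatrix}b_{11}&b_{12}\\ b_{21}&b_{22}\end{pmatrix}=\begin{pmatrix}b_{22}&-b_{12}\\ -b_{21}&b_{11}\end{pmatrix}
$$
is a $*$-anti-isomorphism of $M_2(\tilde G)$ onto $M_2(\tilde G^{\mathrm{op}})$, and $1-\operatorname{adj}e=e$ for each rank-one projection $e\in M_2(\C)$. So $(a,b)\mapsto(a,1-\operatorname{adj}b)$ is a surjective isometry between the sets of those projections of $A$ and of $B$ whose scalar part has rank one. It maps the Grassmann space $\cP$ of the matrix unit $e_{11}\in A$ onto the Grassmann space $\cQ$ of $e_{11}\in B$. Clearly $A_\cP=A$ and $B_\cQ=B$.

Suppose that there is a Jordan $*$-isomorphism of $A$ onto $B$. By Herstein's theorem each of its two coordinates is a homomorphism or an anti-homomorphism. They are of the same kind, because they induce the same map onto $M_2(\C)$. So $A$ is isomorphic or anti-isomorphic to $B$. This is impossible, since the two minimal closed ideals of $A$ are isomorphic to each other and those of $B$ are not.
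\end{example}

\section{Proof of Main Theorem B}

The implications (iii)$\Rightarrow$(i)$\Rightarrow$(ii) are immediate, so we assume (ii). It is enough to find a linear or conjugate-linear isometry $V\colon H\to K$ with
\begin{equation}\label{intertwine}
\varphi(P)V=VP\qquad(P\in P_n(H)).
\end{equation}
Indeed, $\im V$ then reduces every $\varphi(P)$, and the restrictions to $(\im V)^\perp$ define the required map $\psi$.

We write $xy^*$ for the operator $v\mapsto\langle v,y\rangle x$, and $[x]=xx^*$ for a unit vector $x$. For $P,Q\in P_n(H)$ we put $S(P)=2\varphi(P)-I$ and
$$
E(P,Q)=\im\varphi(P)\cap\ker\varphi(Q),\qquad N(P,Q)=\ker\big(S(P)+S(Q)\big).
$$
A vector $v$ lies in $N(P,Q)$ exactly when $v=\varphi(P)v+\varphi(Q)v$. In that case the two terms lie in $E(P,Q)$ and $E(Q,P)$ respectively. Thus $N(P,Q)$ is the orthogonal sum $E(P,Q)\oplus E(Q,P)$. The two summands have the same dimension, since $\varphi(P)$ and $\varphi(Q)$ have the same finite rank. They are the eigenspaces of $\varphi(P)-\varphi(Q)$ for $1$ and $-1$, so by (ii) they are non-zero when $P$ and $Q$ are orthogonal adjacent.

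\subsection{The finite-dimensional case}

Let $n+m<\dim H<\infty$. As the ranks are bounded, $\varphi$ is a Lipschitz map from the manifold $P_n(H)$ into the Hilbert space of Hilbert--Schmidt operators on $K$. By Rademacher's theorem, which is valid for Hilbert space valued maps \cite[Chapter 6]{BL}, the differential $d\varphi_P$ exists at almost every $P$. So for a fixed $P$, the map $\varphi$ is differentiable at $UPU^*$ for almost every unitary $U$.

Given an orthonormal basis of $H$, we call a vector or an operator \emph{algebraic} if its coordinates in this basis are algebraic numbers. There are only countably many algebraic projections. Hence we can fix the basis so that \emph{$\varphi$ is differentiable at every algebraic $P\in P_n(H)$}. The Gram--Schmidt process preserves algebraic vectors. Therefore, within the range of an algebraic projection, algebraic orthonormal systems extend to algebraic orthonormal bases and are dense among all orthonormal systems of the same length.

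The role of differentiability is to carry information from one pair of opposite points of a closed geodesic to all the others.

\begin{lem}\label{circle}
Let $P\in P_n(H)$ be algebraic, let $Z=(I-P)ZP$ be a non-zero partial isometry, and put $P_t=e^{t(Z-Z^*)}Pe^{-t(Z-Z^*)}$. If $v\in N(P,P_{\pi/2})$ is a unit vector, then $v'=d\varphi_P(Z+Z^*)v$ is a unit vector with $\operatorname{Re}\langle S(P)v,v'\rangle=0$, and
$$
S(P_t)v=\cos(2t)\,S(P)v+\sin(2t)\,v'\qquad(t\in\mathbb R).
$$
In particular, $N(P,P_{\pi/2})\subseteq N(P_t,P_{t+\pi/2})$ for all $t$.
\end{lem}

\begin{proof}
We have $\|P_t-P_{t'}\|=|\sin(t-t')|$. So $c(t)=S(P_t)v$ is a $\pi$-periodic curve in the unit sphere of $K$ with $\|c(t)-c(t')\|\leq2|\sin(t-t')|$. Regarding $K$ as a real Hilbert space, we see that the spherical distance between $c(t)$ and $c(t')$ is at most $2|t-t'|$. Since $c(\pm\pi/2)=-c(0)$, on each of the intervals $[-\pi/2,0]$ and $[0,\pi/2]$ the curve runs through half of a great circle with speed $2$. It is differentiable at $0$ with derivative $2v'$, so the two halves form a single great circle.
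\end{proof}

\begin{lem}\label{indepM}
Let $x,y$ be algebraic orthonormal vectors. The non-zero subspace
$$
E_{x,y}=E(M+[x],M+[y])
$$
is the same for all algebraic $M\in P_{n-1}(\{x,y\}^\perp)$.
\end{lem}

\begin{proof}
Fix an algebraic $M$ and a unit vector $v\in E(M+[x],M+[y])$, and put $x_t=(\cos t)x+(\sin t)y$. By Lemma \ref{circle}, $c(t)=S(M+[x_t])v$ is a great circle traversed with speed $2$. Let $\Omega$ be the set of all $M'\in P_{n-1}(\{x,y\}^\perp)$, algebraic or not, such that $S(M'+[x_t])v=c(t)$ for every $t$.

Let $M'\in\Omega$, and let $M''\in P_{n-1}(\{x,y\}^\perp)$ satisfy $\|M''-M'\|\leq\sin\frac\pi8$. Then
$$
\big\|(M''+[x_t])-(M'+[x_{t\pm\pi/8}])\big\|=\sin\tfrac\pi8 .
$$
Hence the unit vector $S(M''+[x_t])v$ is within spherical distance $\pi/4$ of both points $c(t\pm\pi/8)$. These points are $\pi/2$ apart, so the vector is their midpoint $c(t)$. Thus $M''\in\Omega$. Since $M\in\Omega$ and $P_{n-1}(\{x,y\}^\perp)$ is connected, $\Omega$ is the whole space. Taking $t=0$ and $t=\pi/2$, we get $v\in E(M'+[x],M'+[y])$ for every $M'$. If $M'$ is algebraic, the reverse inclusion follows by symmetry.
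\end{proof}

The next lemma is the key step. It uses both $n\geq2$ and $\dim H>n+m$.

\begin{lem}\label{indepy}
The subspace $E_{x,y}$ does not depend on $y$.
\end{lem}

\begin{proof}
We prove that $E_{x,y}\subseteq E_{x,a_0}$ whenever $x,y,a_0$ are algebraic and orthonormal. This suffices, because $\dim H\geq5$, and so for any two choices of $y$ there is an $a_0$ orthogonal to both of them and to $x$.

Let $v\in E_{x,y}$. Choose an algebraic projection $M$ of rank $n-2$ which annihilates $x,y,a_0$, and put
$$
P=M+[x]+[y],\qquad w=v-\varphi(P)v.
$$
Our aim is to show that $w=0$. For an algebraic orthonormal pair $a,b\in\ker P$ let
$$
Q_\pm=M+\Big[\frac{x\pm a}{\sqrt2}\Big]+\Big[\frac{y\pm b}{\sqrt2}\Big].
$$
By Lemma \ref{indepM}, $v$ lies in the range of $\varphi(M+[x]+[b])$ and in the kernel of $\varphi(M+[a]+[y])$. We apply Lemma \ref{circle} twice with $t=\pi/4$: first at $M+[x]+[b]$ with $Z=ax^*+yb^*$, and then at $Q_+$ with $Z=\frac12(x-a)(x+a)^*+\frac12(y-b)(y+b)^*$. This gives
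$$
v\in N(M+[x]+[b],M+[a]+[y])\subseteq N(Q_+,Q_-)\subseteq N(P,M+[a]+[b]).
$$
Consequently, for every such pair $a,b$ we have
\begin{equation}\label{w}
w=\varphi(M+[a]+[b])v\in E(M+[a]+[b],P).
\end{equation}

Define real-linear maps $\alpha,\beta\colon\ker P\to K$ by
$$
\alpha(a)=d\varphi_P(ax^*+xa^*)w,\qquad\beta(b)=d\varphi_P(by^*+yb^*)w .
$$
Differentiating $\varphi^2=\varphi$ at $P$ and using $\varphi(P)w=0$, we see that their values lie in $\im\varphi(P)$. By \eqref{w} and Lemma \ref{circle}, applied at $P$ with $Z=ax^*\pm by^*$, we have $\|\alpha(a)\pm\beta(b)\|=\|w\|$. Hence
\begin{equation}\label{pyth}
\|\alpha(a)\|^2+\|\beta(b)\|^2=\|w\|^2
\end{equation}
for algebraic orthonormal pairs $a,b\in\ker P$, and by density for all orthonormal pairs in $\ker P$.

Now $\dim\ker P>m\geq2$, so any two unit vectors of $\ker P$ are orthogonal to a common unit vector of $\ker P$. By \eqref{pyth}, the functions $\|\alpha(\cdot)\|$ and $\|\beta(\cdot)\|$ are therefore constant on the unit sphere of $\ker P$. On the other hand, neither $\alpha$ nor $\beta$ is injective, because $\dim\ker P>m=\dim\im\varphi(P)$. Thus $\alpha=\beta=0$, and so $w=0$.

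Finally, \eqref{w} with $a=a_0$ shows that $v\in E(M+[b]+[x],M+[b]+[a_0])=E_{x,a_0}$.
\end{proof}

For an algebraic unit vector $x$ let $\Gamma(x)$ be the projection onto $E_{x,y}$. It is non-zero and depends only on $[x]$. By Lemmas \ref{indepM} and \ref{indepy}, for algebraic $P$ and $x$ we have
\begin{equation}\label{G1}
\varphi(P)\Gamma(x)=\Gamma(x)\ \text{ if }Px=x,\qquad\varphi(P)\Gamma(x)=0\ \text{ if }Px=0.
\end{equation}
Let $x,y$ and $x',y'$ be algebraic orthonormal bases of the same plane, and let $M\in P_{n-1}(\{x,y\}^\perp)$ be algebraic. Then $\Gamma(x)+\Gamma(y)$ is the projection onto $N(M+[x],M+[y])$. Lemma \ref{circle}, with $Z=\lambda yx^*$ for a suitable unimodular $\lambda$, shows that this space is contained in $N(M+[x'],M+[y'])$. By symmetry the two spaces are equal, so
\begin{equation}\label{G2}
\Gamma(x)\Gamma(y)=0,\qquad\Gamma(x)+\Gamma(y)=\Gamma(x')+\Gamma(y').
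\end{equation}
From \eqref{G1} and \eqref{G2} we get
$$
\Gamma(x)-\Gamma(x')=\big(\varphi(M+[x])-\varphi(M+[x'])\big)\big(\Gamma(x)+\Gamma(y)\big),
$$
whence $\|\Gamma(x)-\Gamma(x')\|\leq\|[x]-[x']\|$. So $\Gamma$ extends to a continuous projection valued map on the unit sphere of $H$. By density, \eqref{G1} and \eqref{G2} remain true for data that are not algebraic.

We finish with Gleason's theorem, in the way it is used in \cite{BW}. It states that if $3\leq\dim H<\infty$, then a non-negative function on the unit sphere of $H$ which has the same sum over every orthonormal basis is of the form $x\mapsto\langle Tx,x\rangle$ \cite{Gleason}. One can pass from any orthonormal basis to any other in finitely many steps, each of which changes two vectors within their span. So by \eqref{G2} the theorem applies to $x\mapsto\langle\Gamma(x)v,v\rangle$ for every $v\in K$. It follows that $[x]\mapsto\Gamma(x)$ extends to a non-zero linear map $\rho\colon B(H)\to B(K)$. By \eqref{G2} and the spectral theorem $\rho$ is a Jordan $*$-homomorphism, and by \eqref{G1} we have $\varphi(P)\rho(I)=\rho(P)$.

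A Jordan $*$-homomorphism of a full matrix algebra is the sum of a $*$-homomorphism and a $*$-anti-homomorphism with orthogonal ranges \cite{JR}. At least one of the two is non-zero, and an irreducible summand of it yields a linear or conjugate-linear isometry $V\colon H\to K$ with $\rho(T)V=VT$ for all self-adjoint $T$. Then $\varphi(P)V=\varphi(P)\rho(I)V=\rho(P)V=VP$, which is \eqref{intertwine}.

\subsection{The general case}

Let $\dim H=\infty$. For a subspace $F\subset H$ with $n+m<\dim F<\infty$, let $\cT(F)$ be the vector space of all pairs $(T_1,T_2)$ of maps $F\to K$ such that $T_1$ is linear, $T_2$ is conjugate-linear, and
$$
\varphi(P)T_j=T_jP\qquad(P\in P_n(F),\ j=1,2).
$$
By the finite-dimensional case, $\cT(F)\neq\{0\}$. If $x,y\in F$ are orthogonal, we can choose $P\in P_n(F)$ with $Px=x$ and $Py=0$, and then $T_jx\in\im\varphi(P)$ and $T_jy\in\ker\varphi(P)$. So $T_j$ preserves orthogonality, and hence it is a scalar multiple of an isometry. In particular, it vanishes as soon as it vanishes at one non-zero vector. It follows that $\dim\cT(F)\leq2m$, and that the restriction map $\cT(F')\to\cT(F)$ is injective for $F\subseteq F'$.

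Choose $F_0$ for which $\dim\cT(F_0)$ is minimal. Then $\cT(F)\to\cT(F_0)$ is bijective for every $F\supseteq F_0$. The unique extensions of a non-zero element of $\cT(F_0)$ are compatible with each other, so they define a pair of maps on $H$. After normalisation, a non-zero member of this pair is an isometry $V$ that satisfies \eqref{intertwine}. This completes the proof of Main Theorem B.

\begin{proof}[Proof of Corollary \ref{top}]
Suppose that (ii) fails for an orthogonal adjacent pair $P=M+[x]$, $Q=M+[y]$. The projections $M+[v]$, where $v$ is a unit vector in the span of $x$ and $y$, form a $2$-sphere $\Sigma$. It is well known that such a projective line generates $\pi_2(P_n(H))\cong\mathbb Z$. The only point of $\Sigma$ at distance $1$ from $P$ is $Q$. Hence $\varphi(\Sigma)$ lies in the open ball of radius $1$ about $\varphi(P)$. The exponential map of Section 2 shows that this ball is contractible, so $\varphi$ induces the zero homomorphism, a contradiction.
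\end{proof}

\subsection{Sharpness of the assumptions}\label{sharp}

If $\dim H=n+m$, then $P\mapsto I-P$ is an isometry of $P_n(H)$ onto $P_m(H)$. It is not of the form \eqref{formB}: by \eqref{intertwine} the vector $Vx$ would be orthogonal to every $n$-dimensional subspace containing $x$, and so $Vx=0$. The next example shows that admitting summands of the form $V(I-P)V^*$ does not save the theorem when $m$ is large or infinite.

\begin{example}
Let $\dim H>n\geq2$, let $\sigma_1,\sigma_2$ be anticommuting symmetries on $\C^2$, and for self-adjoint $T\in B(H)$ put
$$
\sigma(T)=\tfrac1{\sqrt2}\,(T\otimes I\otimes\sigma_1+I\otimes T\otimes\sigma_2).
$$
Then $\sigma(T)^2=\frac12(T^2\otimes I+I\otimes T^2)\otimes I$. So $\sigma$ is a real-linear isometry which sends symmetries to symmetries, and $\varphi(P)=\frac12(I+\sigma(2P-I))$ is an isometry of $P_n(H)$ into the projections of rank $(\dim H)^2$.

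Suppose that a linear or conjugate-linear isometry $V$ satisfies $\varphi(P)V=VP$ for all $P$, or $\varphi(P)V=V(I-P)$ for all $P$. For a unit vector $x$ we then have $\sigma(P-Q)Vx=0$ whenever $Px=Qx=x$. The common kernel of these differences $P-Q$ is $\C x$, so the formula for $\sigma(T)^2$ gives $Vx\in x\otimes x\otimes\C^2$. Hence $|\langle x,y\rangle|=|\langle Vx,Vy\rangle|\leq|\langle x,y\rangle|^2$ for all unit vectors $x,y$, which is false.
\end{example}

Finally, we show that the theorem fails for $n=1$ and $m=3$ in every dimension at least three.

\begin{example}
Let $e_1,e_2,e_3\in H$ be orthonormal, and define conjugate-linear operators on $H$ by
$$
C_jx=\tfrac12\big(\langle e_1,x\rangle e_{j+1}-\langle e_{j+1},x\rangle e_1\big)\qquad(j=1,2).
$$
Then $C_jx\perp x$ and $\|C_1x\|^2+\|C_2x\|^2\leq\|x\|^2$. So there is a conjugate-linear $C_3$ for which $Wx=(C_1x,C_2x,C_3x)$ is an isometry of $H$ into $K=H\oplus H\oplus H$. For a unit vector $x$, the vectors $(x,0,0)$, $(0,x,0)$ and $Wx$ are orthonormal. Hence
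$$
\varphi(P)=(P\oplus P\oplus0)+WPW^*
$$
maps $P_1(H)$ into $P_3(K)$.

If $x,y$ are orthonormal, then some non-zero vector $(\lambda_1x,\lambda_2x,0)$ is orthogonal to $Wy$. It lies in $\im\varphi([x])\cap\ker\varphi([y])$, so $\|\varphi([x])-\varphi([y])\|=1$. Every difference of rank-one projections can be written as $P-Q=\|P-Q\|([x]-[y])$ with orthonormal $x,y$. As $\varphi$ is the restriction of a real-linear map, it is an isometry.

If $\varphi$ were of the form \eqref{formB}, then we could write $Ve_1=(\lambda_1e_1,\lambda_2e_1,0)+\lambda_3We_1$, and this vector would be orthogonal to the ranges of $\varphi([e_2])$ and $\varphi([e_3])$. Orthogonality to $(e_2,0,0)$ gives $\lambda_3=0$. Orthogonality to $We_2$ and $We_3$ then gives $\lambda_1=\lambda_2=0$, a contradiction.
\end{example}

\end{document}
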